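\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\G}{\mathrm{G}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\bs}{\backslash}
\newcommand{\vph}{\varphi}
\newcommand{\defeq}{\vcentcolon=}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\tilde}{\widetilde}
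\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[The Rankin--Selberg second moment: a short proof]{A short proof of the level-aspect asymptotic for the second moment of $\mathrm{GL}(2)\times\mathrm{GL}(2)$ Rankin--Selberg $L$--functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrowolski found an asymptotic formula, with a power saving, for a weighted average of $|L(1/2,\pi\otimes\pi_0)|^2$ over the representations $\pi$ of $\PGL(2)$ whose conductor divides a given ideal of a number field. We give a short proof with the same error term and better bounds for the lower-order terms. A summation by parts on the Bruhat--Tits tree shows that the level enters only through one explicit Hecke operator, applied to a fixed function. The main term is then a single residue, and the error term is bounded by the norm of that operator.
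\end{abstract}
\maketitle

\section{Introduction}

\subsection{Introduction to the problem}
Fix a number field $F$ and a cuspidal representation $\pi_0$ of $\PGL_2$ over $F$ with no ramified place. For an integral ideal $\q$ prime to the different, let $\mathcal F_\q$ be the family of cuspidal and unitary Eisenstein representations of $\PGL_2$ that are spherical at infinity and have conductor dividing $\q$. Our subject is the following result of Dobrowolski \cite{Dob}, which we first state informally.

\begin{theorem*}
For a natural weighted average over $\mathcal F_\q$,
\[
\mathbb E_{\pi\in\mathcal F_\q}\,\lvert L(1/2,\pi\otimes\pi_0)\rvert^2=P_\q(\log N(\q))+O\big(N(\q)^{-1/2+\theta+\varepsilon}\big).
\]
Here $\theta$ is an admissible exponent towards the Ramanujan conjecture and $P_\q$ is a cubic polynomial. Its leading coefficient is independent of $\q$, and the others are $O((\log\log N(\q))^3)$.
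\end{theorem*}

The full statement is Theorem \ref{thm}. It sharpens the bounds of \cite{Dob} for the lower-order coefficients. It also amends two details of the statement there, a scalar in the weight and the uniformity of the estimate for its Plancherel mass. Remarks \ref{rem:scalar} and \ref{rem:mass} show that both amendments are necessary.

Kowalski, Michel and VanderKam \cite{KMV} obtained a formula of this shape for holomorphic forms of prime level over $\Q$, using classical summation formulae. Blomer and Harcos \cite{BH} treated an archimedean analogue.

The approach through the norm of the product of a cusp form and an Eisenstein series goes back to Venkatesh \cite{Ven} and Michel--Venkatesh \cite{MV}. It was applied to second moments on $\GL(n)$ by Blomer \cite{Blo} and Jana \cite{Jana}, and developed into reciprocity formulae by Zacharias \cite{Zac} and Humphries--Yang \cite{HY}. Dobrowolski, Jana and Nunes \cite{DJN} recently proved the analogue of the theorem for $n>2$, by means of a regularised spectral expansion.

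The closest work is \cite{Dob} itself. There the square of an Eisenstein series of level $\q$ is deformed in two complex variables and expanded by the regularised Plancherel formula of \cite{MV}. The main term comes from four families of ramified zeta integrals and a cancellation of poles. The error term needs a fifth family, together with the triple product formula, the convexity bound and Weyl's law. We start from the same period, but replace these steps by an elementary identity on a tree and one lemma at level one.

\subsection{Overview of the proof}
Let $E_s$ be the completed spherical Eisenstein series, put $E=E_{1/2}$, and let $\vph_0\in\pi_0$ be spherical. By Parseval's formula the moment is a multiple of $\langle E_\q^2,|\vph_0|^2\rangle$, where $E_\q$ is a combination of translates of $E$. Since $\vph_0$ has level one, only the trace of $E_\q^2$ to level one matters. Lemma \ref{lem:tree} shows that this trace is a multiple of $H_\q(E^2)$ for a Hecke operator $H_\q$. At $\p^r\,\|\,\q$ this operator is essentially the third difference
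\[
T(\p^r)-3T(\p^{r-1})+3T(\p^{r-2})-T(\p^{r-3}).
\]
We then write, once and for all,
\[
E^2=\mathcal E+R,
\]
where $\mathcal E$ is a combination of Laurent coefficients of $E_s$ at $s=1$, and $R$ is square-integrable and orthogonal to the characters. The eigenvalue of $H_\q$ on $E_s$ gives the main term. The Cauchy--Schwarz inequality bounds the contribution of $R$.

Several ingredients are borrowed. The test vector, the spectral side and the use of the newvector to bound the weight from below follow \cite{Dob}. Subtracting Eisenstein series to remove growth is Zagier's device \cite{Zag}, and the truncation in Lemma \ref{lem:R} is the one used to prove the Maass--Selberg relations. Extracting a saving in the level from the spectral gap is an idea of \cite{Ven,MV}, and evaluating periods of oldforms by Hecke relations is common practice; see for instance \cite{Zac}. The step we believe to be new is the pointwise identity of Lemma \ref{lem:tree}, which lets us remove the level before doing any analysis. It also explains the coefficients $1,-3,3,-1$ that emerge from the local integral in \cite[Lemma 5.2]{Dob}.

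\section{Notation and Preliminaries}

\subsection{Notations}
Implied constants may depend on $F$, $\pi_0$ and $\varepsilon$, but never on $\q$. Let $\oo$, $\dd$ and $\A$ be the integers, the different and the adeles of $F$. A finite place $v$ has a prime ideal $\p_v$ of norm $p_v$ and a uniformizer $\varpi_v$. We write $\q=\prod_{v\mid\q}\p_v^{r_v}$ and let $\omega_F(\q)$ be the number of factors. When one place is fixed we abbreviate to $\p,p,\varpi,r$.

Put $\zeta_v(s)=(1-p_v^{-s})^{-1}$ at finite places, $\zeta_v=\Gamma_{F_v}$ at infinite places, and $\zeta_\q=\prod_{v\mid\q}\zeta_v$. We expand the completed zeta function $\xi(s)=N(\dd)^{s/2}\prod_v\zeta_v(s)$ as
\[
\xi(1+s)=b_{-1}s^{-1}+b_0+b_1s+b_2s^2+\cdots,\qquad b_{-1}=\xi^*(1).
\]

\subsection{Matrix groups}\label{sec:groups}
Let $\G=\PGL_2$, with upper triangular subgroup $\B$ and unipotent radical $\N$. Put $a(t)=\mathrm{diag}(t,1)$ and $\X=\G(F)\bs\G(\A)$. Let $K=\prod_vK_v$ be the standard maximal compact subgroup, each $K_v$ having volume one. The subgroups $K_{\p^r}\subset K_v$ and $K_\q\subset K$ consist of the elements that are upper triangular modulo $\p^r$ and $\q$. Thus
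\[
\vol(K_\q)^{-1}=N(\q)\,\zeta_\q(1)/\zeta_\q(2).
\]
In Iwasawa coordinates $g=na(t)k$ we set $y(g)=|t|$ and $\mathrm dg=|t|^{-1}\d n\d^\times t\d k$, where $F\bs\A$ and the groups $\oo_v^\times$ have volume one. The function $y$ pushes the measure on $\B(F)\bs\G(\A)$ forward to a multiple of $y^{-2}\d y$. By reduction theory, the set $\{y\ge y_0\}$ maps onto $\X$ for some $y_0>0$, and
\begin{equation}\label{eq:reduction}
y(\gamma g)\,y(g)\le1\qquad\text{for }\gamma\in\G(F),\ \gamma\notin\B(F).
\end{equation}

\subsection{Automorphic representations}
The spectrum of $L^2(\X)$ consists of the characters $\chi\circ\det$ with $\chi^2=1$ and of the generic part $\widehat\X_{\mathrm{gen}}$, made up of the cuspidal and the unitary Eisenstein representations \cite{GJ}. Suppose that $\Phi$ is smooth, rapidly decreasing, $K_\q$-invariant and orthogonal to the characters. Then Parseval's formula reads
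\begin{equation}\label{eq:parseval}
\|\Phi\|^2=\int_{\mathcal F_\q}\sum_{\vph}\frac{|\langle\Phi,\vph\rangle|^2}{\|\vph\|_\pi^2}\d\mu_{\mathrm{aut}}(\pi),
\end{equation}
where $\vph$ runs over an orthogonal basis of $\pi^{K_\q}$. The norm $\|\cdot\|_\pi$ is that of $L^2(\X)$ for cuspidal $\pi$, and that of the induced model otherwise.

At a finite place we write
\[
L_v(s,\pi)=\prod_{i=1,2}(1-\alpha_ip^{-s})^{-1}=\sum_{m\ge0}\lambda_\pi(m)p^{-ms}.
\]
We fix $\theta\in[0,7/64]$ such that $|\alpha_i|\le p^\theta$ for all $v$ and all $\pi\in\widehat\X_{\mathrm{gen}}$. The value $7/64$ is admissible by \cite{BB}.

\subsection{Eisenstein series}\label{sec:eis}
We need the following standard facts \cite{GJ,Jac}. The series
\[
E_s(g)\defeq\xi(2s)\sum_{\gamma\in\B(F)\bs\G(F)}y(\gamma g)^s
\]
converges for $\Re s>1$ and continues holomorphically to $s\neq0,1$. On $\{y\ge y_0\}$ it satisfies
\begin{equation}\label{eq:constant}
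E_s=\xi(2s)y^s+\xi(2-2s)y^{1-s}+O_A(y^{-A})
\end{equation}
for every $A$, locally uniformly in $s$. The first two terms form its constant term. In particular $E\defeq E_{1/2}$, which is real-valued, has constant term $y^{1/2}(b_{-1}\log y+2b_0)$.

\subsection{Whittaker model}\label{sec:whittaker}
Whittaker models are taken with respect to the standard character of $F\bs\A$. Let $v\nmid\dd$ be finite, and let $\pi_v$ be generic and unitary of conductor $\p^n$. By \cite{Cas,Sch}, its newvector $W_{\pi_v}$ satisfies
\begin{equation}\label{eq:newvector}
W_{\pi_v}(a(\varpi^m))=p^{-m/2}\lambda_\pi(m)\quad(m\ge0),\qquad W_{\pi_v}(a(\varpi^m))=0\quad(m<0),
\end{equation}
and the vectors $W^{(j)}=W_{\pi_v}(\,\cdot\,a(\varpi^{-j}))$ with $0\le j\le r-n$ form a basis of the $K_{\p^r}$-fixed space. If $n=1$, then $\lambda_\pi(m)=(\pm p^{-1/2})^m$ and $L_v(1,\pi\otimes\tilde\pi)=\zeta_v(1)\zeta_v(2)$. If $n\ge2$, then $L_v(s,\pi)=1$. The value $L_v(1,\pi\otimes\tilde\pi)$ is always at least $1$, and it is at most $\zeta_v(1)^4$ for tempered $\pi_v$. We use the invariant norm
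\[
\|W\|^2\defeq\frac{\zeta_v(2)}{L_v(1,\pi\otimes\tilde\pi)}\int_{F_v^\times}|W(a(t))|^2\d^\times t,
\]
for which $\|W_{\pi_v}\|=1$ when $n=0$.

Only spherical $\pi_v$ occur at the remaining places. If $v\mid\dd$, we define $W_{\pi_v}$ by translating \eqref{eq:newvector} on the left by $a(\delta_v)$, where $\delta_v$ generates $\dd_v$. If $v\mid\infty$, it is the usual $K$-Bessel function, scaled by a constant depending only on $F_v$ so that \eqref{eq:localRS} below holds with $N(\dd_v)=1$.

Let $\pi\in\mathcal F_\q$, and let $\vph\in\pi^{K_\q}$ have Whittaker function
\begin{equation}\label{eq:factorable}
W_\vph=\prod_{v\mid\q}W_v\prod_{v\nmid\q}W_{\pi_v}.
\end{equation}
Invariant norms are unique up to a scalar, so $\|\vph\|_\pi^2=\ell(\pi)\prod_{v\mid\q}\|W_v\|^2$. This defines the harmonic weight $\ell(\pi)$. It is independent of $\q$ because the unramified newvectors have norm one.

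\subsection{Rankin--Selberg \texorpdfstring{$L$}{L}--function}
Let $\vph_0\in\pi_0$ have Whittaker function $W_0=\prod_vW_{\pi_{0,v}}$, and put
\[
Z_v(s,W)\defeq\int_{F_v^\times}W_{\pi_{0,v}}(a(t))\,\overline{W(a(t))}\,|t|^{s-1}\d^\times t.
\]
The classical evaluation \cite{Jac}, which at finite places follows from \eqref{eq:newvector}, is
\begin{equation}\label{eq:localRS}
\frac{Z_v(s,W_{\pi_v})}{L_v(s,\pi_0\otimes\tilde\pi)}=
\begin{cases}
N(\dd_v)^{s-1}\zeta_v(2s)^{-1}&\text{if $\pi_v$ is spherical},\\
1&\text{if $v\mid\q$ and $\pi_v$ is ramified}.
\end{cases}
\end{equation}
We set $\Lambda(s,\pi_0\otimes\tilde\pi)=N(\dd)^{2s}\prod_{v\le\infty}L_v(s,\pi_0\otimes\tilde\pi)$ and $\Lambda(s,\pi_0,\Ad)=\Lambda(s,\pi_0\otimes\tilde\pi_0)/\xi(s)$.

\subsection{Hecke operators}
For finite $v$, the set $\G(F_v)/K_v$ is the vertex set of a $(p+1)$-regular tree \cite[Chapter II]{Ser}. Write $|x|$ for the distance from $x$ to the base vertex. The vertices $a(\varpi^{-n})K_v$, $n\ge0$, form a ray from the base vertex. The group $K_v$ acts transitively on the sphere $|x|=n$, and the stabiliser of $a(\varpi^{-n})K_v$ is $K_{\p^n}$.

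The Hecke operator $T_n=T(\p^n)$ acts on right $K_v$-invariant functions by
\[
T_nu(g)=\sum_{|x|\le n,\ |x|\equiv n\ (2)}u(gx).
\]
Thus $T_n=0$ for $n<0$, and $T_n-T_{n-2}$ is the sum over the sphere of radius $n$. For $n\ge0$ we have $T_{n+1}=T_1T_n-pT_{n-1}$. Hence, if $T_1u=(z+w)u$ with $zw=p$, then
\begin{equation}\label{eq:eigen}
T_nu=\frac{z^{n+1}-w^{n+1}}{z-w}\,u\qquad(n\ge-1).
\end{equation}
This applies to $E_s$ with $(z,w)=(p^s,p^{1-s})$, and to a spherical vector of $\pi\in\widehat\X_{\mathrm{gen}}$ with $(z,w)=p^{1/2}(\alpha_1,\alpha_2)$.

Let $L^2_0$ be the space of $K$-invariant functions in $L^2(\X)$ that are orthogonal to all the characters $\chi\circ\det$. The spectral decomposition and \eqref{eq:eigen} give
\begin{equation}\label{eq:gap}
\|T_nu\|\le(n+1)\,p^{n(1/2+\theta)}\|u\|\qquad(u\in L_0^2,\ n\ge0).
\end{equation}

\subsection{Spectral weight}
For $v\mid\q$ put
\begin{equation}\label{eq:weight}
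J_v(\pi_v)\defeq\zeta_v(1)^2\sum_W\left|\frac{Z_v(1/2,W)}{L_v(1/2,\pi_0\otimes\tilde\pi)}\right|^2,
\end{equation}
where $W$ runs over an orthonormal basis of the $K_{\p^r}$-fixed vectors of $\pi_v$. Let $J_\q(\pi)=\prod_{v\mid\q}J_v(\pi_v)$ if $\pi$ is spherical at every $v\nmid\q$, and $J_\q(\pi)=0$ otherwise.

Let $\mu_{\mathrm{loc}}$ be the Plancherel measure of $\G(F_v)$ corresponding to $\vol(K_v)=1$. It is supported on the tempered representations, which are all generic. The Plancherel formula \cite{Wal}, applied to the indicator function of $K_{\p^m}$, says that
\begin{equation}\label{eq:plancherel}
\int\dim\pi_v^{K_{\p^m}}\d\mu_{\mathrm{loc}}(\pi_v)=\vol(K_{\p^m})^{-1}.
\end{equation}

\subsection{Main Theorem}

\begin{theorem}\label{thm}
Let $\pi_0$ be a unitary cuspidal representation of $\G(\A)$, spherical at every place, and let $\q$ be an integral ideal prime to $\dd$. The weight $J_\q$ has the following properties.
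\begin{itemize}
\item $J_\q(\pi)=0$ for $\pi\notin\mathcal F_\q$.
\item $J_\q(\pi)\ge1$ for $\pi\in\mathcal F_\q$.
\item At each $v\mid\q$ we have $\int J_v\d\mu_{\mathrm{loc}}\asymp\vol(K_{\p^r})^{-1}$ with absolute constants. More precisely,
\[
1\le\vol(K_{\p^r})\int J_v\d\mu_{\mathrm{loc}}\le1+O(p^{-1+2\theta}).
\]
\end{itemize}
The moment
\[
\mathcal M(\q)\defeq\int_{\widehat\X_{\mathrm{gen}}}\frac{|\Lambda(1/2,\pi_0\otimes\tilde\pi)|^2}{\ell(\pi)}J_\q(\pi)\d\mu_{\mathrm{aut}}(\pi)
\]
satisfies
\begin{multline*}
\mathcal M(\q)=\vol(K_\q)^{-1}\bigg(\frac{\xi^*(1)^3N(\dd)\Lambda(1,\pi_0,\Ad)}{3\xi(2)}\log^3N(\q)\\
+A_{1,\q}\log^2N(\q)+A_{2,\q}\log N(\q)+A_{3,\q}+O\big(N(\q)^{-1/2+\theta+\varepsilon}\big)\bigg).
\end{multline*}
The coefficients $A_{j,\q}$ are given explicitly in Proposition \ref{prop:main}, and $A_{j,\q}\ll\log^j(2+\omega_F(\q))$.
\end{theorem}

If $\mathfrak r$ is the radical of $\q$, then $2^{\omega_F(\q)}\le N(\mathfrak r)$. So our bound for $A_{j,\q}$ improves on the bound $\min\{\omega_F(\q),\log\log N(\mathfrak r)\}^{j+2}$ of \cite[Theorem 1]{Dob}.

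\begin{remark}\label{rem:scalar}
Our weight is that of \cite[\S3.2]{Dob} up to a factor independent of $\pi$. With the Iwasawa measure, the local zeta integral there equals $p^{r/2}\vol(K_{\p^r})Z_v(1/2,W)$ on the $K_{\p^r}$-fixed vectors and vanishes on their orthogonal complement. The weight printed there is therefore $\zeta_\q(2)\zeta_\q(1)^{-1}J_\q$. For that weight, Theorem \ref{thm} gives the stated lower bound $\gg(1-\varepsilon)^{\omega_F(\q)}$, and it gives the asymptotic formula with $N(\q)$ in place of $\vol(K_\q)^{-1}$. The discrepancy arises because \cite[\S4]{Dob} uses the Bruhat measure, which is $\zeta_v(1)/\zeta_v(2)$ times the Iwasawa measure. We have scaled the weight so that the asymptotic formula holds as stated in \cite{Dob}.
\end{remark}

\begin{remark}\label{rem:mass}
Multiplying the third property over $v\mid\q$ gives
\[
\vol(K_\q)^{-1}\le\prod_{v\mid\q}\int J_v\d\mu_{\mathrm{loc}}\ll(1+\varepsilon)^{\omega_F(\q)}\vol(K_\q)^{-1}.
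\]
In \cite{Dob} this product is said to be $\asymp\vol(K_\q)^{-1}$. That holds when $\omega_F(\q)$ is bounded, but in general it must be read place by place, as it is formulated for $n>2$ in \cite{DJN}. Indeed, for squarefree $\q$ the ratio of the two sides is at least $\prod_{v\mid\q}\frac{p_v+3}{p_v+1}$, by \eqref{eq:massone} below. This is unbounded, even after multiplication by the factor $\prod_{v\mid\q}\frac{p_v}{p_v+1}$ of Remark \ref{rem:scalar}.
\end{remark}

\begin{remark}
Suppose that $\q$ runs over the primes, or over the powers of a fixed prime. Then \eqref{eq:h} shows that each $A_{j,\q}$ is a constant plus $O(N(\q)^{-1+\varepsilon})$. So the main term is a fixed cubic polynomial in $\log N(\q)$, as in \cite{KMV}.
\end{remark}

\section{Proof of the Main Theorem}

\subsection{Set-up}
For $v\mid\q$ define
\[
U_{v,s}u(g)\defeq u\big(g\,a(\varpi^{-r})\big)-p^{-s}u\big(g\,a(\varpi^{1-r})\big),
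\]
and put $E_{\q,s}\defeq\big(\prod_{v\mid\q}U_{v,s}\big)E_s$ and $E_\q\defeq E_{\q,1/2}$.

If $k\in\GL_2(\oo_v)$ has bottom row $(c,d)$, then $y(k\,a(\varpi^{-j}))=p^j\max(p^j|c|,|d|)^{-2}$. For $j\in\{r-1,r\}$ this equals $p^j$ if $c\in\p^r$, and $p^{-j}|c|^{-2}$ if not. Hence $U_{v,s}y^s$ equals $p^{rs}\zeta_v(2s)^{-1}$ on $K_{\p^r}$ and vanishes on the rest of $K_v$. It follows that
\[
E_{\q,s}(g)=\sum_{\gamma\in\B(F)\bs\G(F)}f_s(\gamma g),\qquad f_s=N(\q)^s\frac{\xi(2s)}{\zeta_\q(2s)}\,y^s\,\mathbf 1_{\B(\A)K_\q}.
\]
This is the translated Eisenstein series of \cite{Dob}.

\subsection{Calculations on the spectral side}
Let $\vph$ be as in \eqref{eq:factorable}. For large $\Re s$, unfolding and \eqref{eq:localRS} give
\begin{equation}\label{eq:unfold}
\begin{split}
\langle\vph_0E_{\q,s},\vph\rangle&=\int_{\N(\A)\bs\G(\A)}W_0\overline{W_\vph}f_s\\
&=\frac{N(\q)^s\vol(K_\q)}{N(\dd)}\,\Lambda(s,\pi_0\otimes\tilde\pi)\prod_{v\mid\q}\frac{Z_v(s,W_v)}{L_v(s,\pi_0\otimes\tilde\pi)}.
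\end{split}
\end{equation}
The integrals $Z_v(s,W_v)$ converge for $\Re s>2\theta$, so the resulting formula continues to $s=1/2$. The same unfolding shows that $\vph_0E_{\q,s}$ is orthogonal to the characters, because $\vph_0$ is cuspidal. Now \eqref{eq:parseval} and \eqref{eq:weight} yield
\begin{equation}\label{eq:spectral}
\|\vph_0E_\q\|^2=\frac{N(\q)\vol(K_\q)^2}{N(\dd)^2\,\zeta_\q(1)^2}\,\mathcal M(\q).
\end{equation}

\subsection{Calculations on the period side}
Define the Hecke operators
\[
D_v\defeq T_r-3T_{r-1}+3T_{r-2}-T_{r-3}+\mathbf 1_{r=1}\,p^{-1}T_0,\qquad
H_\q\defeq\frac{\zeta_\q(1)^2}{N(\q)}\prod_{v\mid\q}D_v.
\]

\begin{lemma}\label{lem:tree}
Let $v\mid\q$, and let $u$ be a right $K_v$-invariant function on $\G(\A)$ with $T_1u=2p^{1/2}u$. Then
\[
\int_{K_v}\big(U_{v,1/2}u(gk)\big)^2\d k=\vol(K_{\p^r})\,D_v(u^2)(g).
\]
\end{lemma}

\begin{proof}
After a left translation we may take $g=1$ and regard $u$ as a function on the tree. For $|x|\ge1$, let $x'$ be the neighbour of $x$ closer to the base vertex. The integral is $\vol(K_{\p^r})$ times
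\[
\Sigma=\sum_{|x|=r}\big(u(x)-p^{-1/2}u(x')\big)^2.
\]
Put $t_n=T_n(u^2)(1)$ and $c_n=\sum_{|x|=n}u(x)u(x')$, with $c_0=0$. Multiply the equation $T_1u(x)=2p^{1/2}u(x)$ by $u(x)$ and sum over $|x|=n$. This gives
\[
c_{n+1}+c_n=2p^{1/2}(t_n-t_{n-2})\qquad(n\ge0),
\]
so $c_n=2p^{1/2}(t_{n-1}-t_{n-2})$ by induction. Each vertex at distance $r-1$ occurs as $x'$ exactly $p+\mathbf 1_{r=1}$ times. Expanding the square, we get
\[
\Sigma=(t_r-t_{r-2})-4(t_{r-1}-t_{r-2})+(1+\mathbf 1_{r=1}\,p^{-1})(t_{r-1}-t_{r-3})=D_v(u^2)(1).\qedhere
\]
\end{proof}

We have $T_1E=2p^{1/2}E$ at every finite place, and operators at different places commute. Applying the lemma at each $v\mid\q$ in turn, we obtain
\[
\int_KE_\q(gk)^2\d k=\vol(K_\q)\Big(\prod_{v\mid\q}D_v\Big)(E^2)(g).
\]
Since $E_\q$ is real and $\vph_0$ is $K$-invariant, the integral of the left side against $|\vph_0|^2$ is $\|\vph_0E_\q\|^2$. So \eqref{eq:spectral} becomes the exact formula
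\begin{equation}\label{eq:exact}
\mathcal M(\q)=\vol(K_\q)^{-1}N(\dd)^2\,\big\langle H_\q(E^2),|\vph_0|^2\big\rangle.
\end{equation}

To decompose the fixed function $E^2$, put
\[
\rho(s)\defeq\frac{2b_{-1}^2}{s^3}+\frac{4b_{-1}b_0}{s^2}+\frac{4b_0^2}{s}+8(b_0b_1-b_{-1}b_2)
\]
and
\[
\mathcal E\defeq\Res_{s=0}\,\rho(s)\frac{E_{1+s}}{\xi(2+2s)},\qquad R\defeq E^2-\mathcal E.
\]
We always read this residue as an integral over the circle $|s|=1/4$. The polar part of $\rho$ is chosen so that
\begin{equation}\label{eq:rho}
\Res_{s=0}\,\rho(s)y^{1+s}=y\,(b_{-1}\log y+2b_0)^2,
\end{equation}
which is the square of the constant term of $E$. The last term of $\rho$ will make $R$ have mean zero.

\subsection{Proof of the Theorem}
\begin{proof}[Proof of Theorem \ref{thm}]
Insert $E^2=\mathcal E+R$ into \eqref{eq:exact}. By Proposition \ref{prop:main}, the function $\mathcal E$ contributes the stated polynomial in $\log N(\q)$. By Proposition \ref{prop:error}, the function $R$ contributes the error term. The three properties of the weight follow from Proposition \ref{prop:weight}.
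\end{proof}

\section{Degenerate term}

\begin{proposition}\label{prop:main}
For $v\mid\q$ let
\begin{equation}\label{eq:h}
h_v(s)\defeq\zeta_v(1)^2\zeta_v(1+2s)\Big((1-p^{-1-s})^3+p^{-(r+1)(1+2s)}(p^s-1)^3\Big).
\end{equation}
Then
\[
N(\dd)^2\langle H_\q\mathcal E,|\vph_0|^2\rangle=\sum_{j=0}^3A_{j,\q}\log^{3-j}N(\q),
\]
where $(3-j)!\,A_{j,\q}$ is the coefficient of $s^j$ in the Taylor series of
\[
G_\q(s)\defeq N(\dd)\,s^4\rho(s)\frac{\Lambda(1+s,\pi_0\otimes\tilde\pi_0)}{\xi(2+2s)}\prod_{v\mid\q}h_v(s).
\]
Moreover
\[
A_{0,\q}=\frac{\xi^*(1)^3N(\dd)\Lambda(1,\pi_0,\Ad)}{3\xi(2)},\qquad A_{j,\q}\ll\log^j(2+\omega_F(\q)).
\]
\end{proposition}

\begin{proof}
At $n=-2$ the fraction in \eqref{eq:eigen} equals $-1/p$, which accounts for the extra term in $D_v$ when $r=1$. So for every $r\ge1$, with $z=p^{1+s}$ and $w=p^{-s}$, the eigenvalue of $D_v$ on $E_{1+s}$ is
\[
\frac{z^{r+1}(1-z^{-1})^3-w^{r+1}(1-w^{-1})^3}{z-w}=\frac{p^{r(1+s)}}{\zeta_v(1)^2}\,h_v(s).
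\]
Hence $H_\q E_{1+s}=N(\q)^s\prod_{v\mid\q}h_v(s)\,E_{1+s}$. The case $\q=\oo$, $\vph=\vph_0$ of \eqref{eq:unfold} says that $\langle E_s,|\vph_0|^2\rangle=N(\dd)^{-1}\Lambda(s,\pi_0\otimes\tilde\pi_0)$. The rapid decay of $\vph_0$ lets us exchange the residue and the inner product, so
\[
N(\dd)^2\langle H_\q\mathcal E,|\vph_0|^2\rangle=\Res_{s=0}\,s^{-4}G_\q(s)N(\q)^s.
\]
This is the stated polynomial. Since $h_v(0)=1$, the value of $A_{0,\q}=G_\q(0)/6$ follows.

The second summand in the bracket in \eqref{eq:h} has a Taylor series beginning with $p^{-r-1}(s\log p)^3$. So for $1\le k\le3$ the coefficient of $s^k$ in $h_v$ is $O(p^{-1}\log^kp)$, uniformly in $r$. Put $\Omega=2+\omega_F(\q)$. Mertens' estimate gives
\[
\sum_{v\mid\q}\frac{\log^kp_v}{p_v}\ll\sum_{p_v\le\Omega^2}\frac{\log^kp_v}{p_v}+\sum_{v\mid\q,\ p_v>\Omega^2}p_v^{-1/2}\ll\log^k\Omega.
\]
Multiplying out, we find that the coefficient of $s^j$ in $\prod_{v\mid\q}h_v$ is $O(\log^j\Omega)$ for $j\le3$. The remaining factor of $G_\q$ is holomorphic at $0$ and independent of $\q$.
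\end{proof}

\section{Remainder term}

\begin{proposition}\label{prop:error}
We have $\langle H_\q R,|\vph_0|^2\rangle\ll N(\q)^{-1/2+\theta+\varepsilon}$.
\end{proposition}

The proof rests on a lemma that involves neither $\q$ nor $\pi_0$.

\begin{lemma}\label{lem:R}
The function $R$ belongs to $L^2_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:constant} and \eqref{eq:rho}, we have $R\ll1+|\log y|^3$ on $\{y\ge y_0\}$. So $R\in L^2(\X)$, and $R$ is plainly $K$-invariant.

Let $\chi^2=1$, and write $\chi$ also for $\chi\circ\det$. For $Y>1$, the set $\B(F)\bs\{y>Y\}$ embeds in $\X$ by \eqref{eq:reduction}. Call its complement $\X_Y$. Let $E_s^Y$ equal $E_s$ on $\X_Y$, and $E_s$ minus its constant term on $\{y>Y\}$. For $\Re s>1$,
\[
E_s^Y(g)=\sum_{\gamma\in\B(F)\bs\G(F)}\phi_s(y(\gamma g)),\qquad
\phi_s(y)=\begin{cases}\xi(2s)y^s&\text{if }y\le Y,\\-\xi(2-2s)y^{1-s}&\text{if }y>Y.\end{cases}
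\]
Let $u$ be $1$ or $E$, with constant term $u_{\N}(y)$. By \eqref{eq:reduction} we have $u\ll\max(y,1/y)$, so for large $\Re s$ we may unfold:
\[
\int_\X E_s^Yu\chi=\kappa_\chi I_u(s),\qquad I_u(s)\defeq\int_0^\infty\phi_s(y)u_{\N}(y)\frac{\mathrm dy}{y^2}.
\]
Here $\kappa_\chi$ depends only on $\chi$, because $\chi$ is trivial on the factor $\R_{>0}$ of $F^\times\bs\A^\times$. By \eqref{eq:constant}, the left side is holomorphic for $s\ne0,1$, and the part of it over $\{y>Y\}$ tends to $0$ as $Y\to\infty$. Continuing $I_u$ meromorphically, we conclude that
\begin{equation}\label{eq:truncated}
\int_{\X_Y}E_su\chi=\kappa_\chi I_u(s)+o(1),
\end{equation}
locally uniformly in $s\neq0,1$. Direct integration gives
\[
\frac{I_1(1+s)}{\xi(2+2s)}=\frac{Y^s}{s}+O(Y^{-3/4})\quad(|s|=\tfrac14),\qquad I_E(\tfrac12+s)=Q(s)+Q(-s),
\]
where
\[
Q(s)=\xi(1+2s)\,Y^s\Big(\frac{b_{-1}\log Y+2b_0}{s}-\frac{b_{-1}}{s^2}\Big).
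\]
We apply \eqref{eq:truncated} to $E^2$ with $u=E$, and to $\mathcal E$ with $u=1$. This yields
\[
\int_{\X_Y}R\chi=\kappa_\chi\Res_{s=0}\frac{2Q(s)-\rho(s)Y^s}{s}+o(1).
\]
The first term on the right is a polynomial in $\log Y$. Its constant coefficient is
\[
\kappa_\chi\big(2(4b_0b_1-4b_{-1}b_2)-8(b_0b_1-b_{-1}b_2)\big)=0.
\]
The left side converges to $\int_\X R\chi$ as $Y\to\infty$. So the polynomial is constant, hence zero, and $\int_\X R\chi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:error}]
The operator $D_v$ preserves $L^2_0$, and by \eqref{eq:gap} its norm there is at most $8(r+1)p^{r(1/2+\theta)}$. Also $\zeta_v(1)^2\le4$. Lemma \ref{lem:R} and the Cauchy--Schwarz inequality now give
\[
\big|\langle H_\q R,|\vph_0|^2\rangle\big|\le\|R\|\,\|\vph_0^2\|\,N(\q)^{-1/2+\theta}\prod_{v\mid\q}32(r_v+1).
\]
The last product is $O(N(\q)^\varepsilon)$ by the divisor bound.
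\end{proof}

\section{Local spectral weight}

\begin{proposition}\label{prop:weight}
Let $v\mid\q$. Let $\pi_v$ be tempered or a local component of some $\pi\in\widehat\X_{\mathrm{gen}}$, and let $\p^n$ be its conductor. Then $J_v(\pi_v)=0$ if $n>r$, and $J_v(\pi_v)\ge1$ if $n\le r$. Moreover, with an absolute implied constant,
\[
1\le\vol(K_{\p^r})\int J_v\d\mu_{\mathrm{loc}}\le1+O(p^{-1+2\theta}).
\]
\end{proposition}

\begin{proof}
If $n>r$, the sum \eqref{eq:weight} is empty. Otherwise choose a basis containing $W_{\pi_v}/\|W_{\pi_v}\|$. By \eqref{eq:localRS} and Section \ref{sec:whittaker}, this vector contributes
\begin{equation}\label{eq:newterm}
1\quad(n=0),\qquad\frac{\zeta_v(1)^3}{\zeta_v(2)}\quad(n=1),\qquad\frac{\zeta_v(1)^2}{\zeta_v(2)}L_v(1,\pi\otimes\tilde\pi)\quad(n\ge2).
\end{equation}
So $J_v\ge1$, and $J_v\ge\zeta_v(1)^2/\zeta_v(2)=\frac{p+1}{p-1}$ when $1\le n\le r$.

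Write $i_m=\vol(K_{\p^m})^{-1}$ and $i_{-1}=0$. Thus $i_0=1$, and $i_m=p^{m-1}(p+1)$ for $m\ge1$. The $K_{\p^m}$-fixed space has dimension $\max(0,m-n+1)$, so \eqref{eq:plancherel} gives
\[
\mu_{\mathrm{loc}}\{n\le m\}=i_m-i_{m-1}.
\]
Therefore
\[
\int J_v\d\mu_{\mathrm{loc}}\ge1+\frac{p+1}{p-1}(i_r-i_{r-1}-1).
\]
The right side is $i_1+1$ for $r=1$, and $i_r+i_{r-1}-2/(p-1)$ for $r\ge2$. In both cases it is at least $i_r$, which proves the lower bound. For Remark \ref{rem:mass} we note that, when $r=1$, the middle entry of \eqref{eq:newterm} gives
\begin{equation}\label{eq:massone}
\int J_v\d\mu_{\mathrm{loc}}\ge1+(p-1)\frac{\zeta_v(1)^3}{\zeta_v(2)}\ge p+3.
\end{equation}

For the upper bound, let $\pi_v$ be tempered and put $k=r-n\ge0$. If $k=0$, then \eqref{eq:newterm} is the only term, so $J_v\le\zeta_v(1)^6$. In general, let $W=\sum_{j=0}^ke_jW^{(j)}$. By \eqref{eq:newvector},
\[
\sum_mW(a(\varpi^m))z^m=\Big(\sum_{j=0}^ke_jz^j\Big)\prod_{i=1,2}(1-\alpha_ip^{-1/2}z)^{-1}.
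\]
The last product has modulus at least $1/4$ on $|z|=1$. Parseval's formula on the circle therefore gives $\|W\|^2\gg\sum_j|e_j|^2$. On the other hand,
\[
Z_v(1/2,W^{(j)})=\sum_{m\ge0}\lambda_{\pi_0}(m+j)\overline{\lambda_\pi(m)}\,p^{-m/2}\ll(j+1)p^{j\theta},
\]
and $|L_v(1/2,\pi_0\otimes\tilde\pi)|\ge1/16$. By the Cauchy--Schwarz inequality,
\[
J_v(\pi_v)\ll\sup_{W\ne0}\frac{|Z_v(1/2,W)|^2}{\|W\|^2}\ll(k+1)^3p^{2k\theta}.
\]
Finally $\mu_{\mathrm{loc}}\{n=r-k\}\le i_{r-k}\le p^{-k}i_r$, and hence
\[
\frac1{i_r}\int J_v\d\mu_{\mathrm{loc}}\le\zeta_v(1)^6+O\Big(\sum_{k\ge1}(k+1)^3p^{-k(1-2\theta)}\Big)=1+O(p^{-1+2\theta}).\qedhere
\]
\end{proof}

\end{document}
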